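\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\Hilbm}{\mathsf{Hilb}_m}
\newcommand{\Hilbr}{\mathsf{Hilb}_r}
\newcommand{\defn}[1]{\textbf{#1}}

\title{Finitary discrete imaginaries of Hilbert spaces\\ are trivial by connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Chen--Trindade: a set-valued functor on Hilbert spaces and linear isometries which preserves directed colimits is, up to natural isomorphism, constant on the infinite-dimensional spaces.
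The original proof constructs minimal supports and counts them in a space of singular dimension.
We replace both steps with one observation.
After passing to $L^2([0,1];-)$, any two parallel isometries are joined by a path along which the image of each element of the functor is locally constant.
\end{abstract}

\section{Introduction}

A directed colimit of groups, graphs, or other finitary structures is computed on underlying sets.
For Hilbert spaces this fails, because an increasing union must still be completed.
One may ask whether the failure could be repaired by some other notion of ``underlying set'', that is, by some other functor $U$ to the category of sets.
Every imaginary sort defined in discrete geometric logic, over any signature, yields a functor preserving directed colimits.
A restriction on such functors therefore limits all descriptions of Hilbert spaces in that logic at once; see \cite[\S1]{CT} for this point of view.

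Building on a method of Henry \cite{Hen}, Lieberman--Rosick\'y--Vasey \cite{LRV} studied obstructions to the faithfulness of $U$ when the morphisms are injective linear contractions (see also Remark~\ref{rmk:hilbm}).
They left open the case of the category $\Hilbr$ of Hilbert spaces and linear isometries.
That case was settled in \cite{CT}, with a much stronger conclusion:

\begin{theorem}[Chen--Trindade; Theorem~\ref{thm:main} below]
\label{thm:intro}
If $U : \Hilbr \to \Set$ preserves directed colimits, then its restriction to the infinite-dimensional spaces is \defn{essentially constant}, i.e., naturally isomorphic to a constant functor.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:intro}.

The proof in \cite{CT}, which is the only earlier one we know of, has three main stages.
First, the finite-dimensional subspaces supporting an element $x \in UA$ are shown to be closed under intersection, by a double induction on codimension and an induction on angles in three-dimensional space.
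Second, the resulting minimal supports are counted in a space whose dimension $\lambda > 2^{\aleph_0}$ has countable cofinality, where K\H{o}nig's theorem forces them to vanish.
Third, this is transferred from dimension $\lambda$ to the other infinite dimensions.

Our proof needs no intersections of supports, no minimal supports, and no special cardinal.
Given isometries $f, g : A \rightrightarrows B$, we act on a function in $L^2([0,1];A)$ by $g$ before time $t$ and by $f$ afterwards.
The functions vanishing near $t$ are dense, so each element of $U(L^2([0,1];A))$ comes from the subspace of functions vanishing on some fixed interval around $t$.
Its image is thus unaffected by small changes in $t$, and since $[0,1]$ is connected, it does not depend on $t$ at all.
This is Lemma~\ref{lem:path}, and the theorem follows from it in two short steps.

Those two steps, namely extending an isometry from a finite-dimensional subspace and assembling the natural isomorphism, are adapted from the end of \cite[\S3.2]{CT}, and are proved in full here.
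Switching from one map to another at time $t$ is an old device in topology: it underlies the Hartman--Mycielski embedding of a group into a connected group \cite{HM}, and Dixmier--Douady \cite{DD} similarly cut $L^2[0,1]$ at a moving point to contract the unitary group.
The closest work in spirit is that of Abbadini \cite{Abb}, who avoids counting by using one sequential colimit and a finite zigzag, and thereby rules out faithful directed-colimit-preserving functors to $\Set$ from the dual of compact Hausdorff spaces.
Within continuous logic, Hanson \cite[\S1]{Han} uses connectedness of sets of types to exclude non-algebraic discrete (``crisp'') imaginary types in Hilbert spaces and in randomizations.

In Section~\ref{sec:other}, which is not needed for Theorem~\ref{thm:intro}, we note that the same proof handles linear contractions, as well as functors defined only on spaces of large dimension.

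\section{Preliminaries}
\label{sec:prelim}

Hilbert spaces are either all real or all complex, and $\dim A$ is the cardinality of an orthonormal basis of $A$.
The morphisms of $\Hilbr$ are the \defn{linear isometries}, which need not be surjective; the surjective ones are called \defn{unitary}.

For a Hilbert space $A$, we write
\[
LA := L^2([0,1];A)
\]
for the Hilbert space of strongly measurable functions $\xi : [0,1] \to A$ with $\|\xi\|^2 := \int_0^1 \|\xi(s)\|^2\,ds < \infty$, modulo equality almost everywhere.
If $(e_n)$ and $(a_j)$ are orthonormal bases of $L^2[0,1]$ and $A$, then the functions $s \mapsto e_n(s)a_j$ form one of $LA$.
Thus $\dim LA = \dim A$ when $A$ is infinite-dimensional.

A linear isometry $f : A \to B$ induces a linear isometry $Lf : LA \to LB$, $\xi \mapsto f \circ \xi$.
The embeddings $c_A : A \to LA$ as constant functions are linear isometries, and satisfy
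\begin{equation}
\label{eq:nat}
c_B \circ f = Lf \circ c_A.
\end{equation}

We also record a standard consequence of preserving directed colimits.
The terminology follows \cite{Hen,LRV,CT}.

\begin{lemma}
\label{lem:dense}
Let $U : \Hilbr \to \Set$ preserve directed colimits, and let $(A_i)$ be a directed family of closed subspaces of $A$ with dense union.
Then $A$ is the colimit of the $A_i$ in $\Hilbr$.
Each $x \in UA$ is \defn{supported} on some $A_i$, meaning that $Uh(x) = Uh'(x)$ for all $h, h' : A \rightrightarrows B$ which agree on $A_i$.
\end{lemma}
\begin{proof}
Compatible linear isometries $A_i \to B$ define a linear isometry on $\bigcup_i A_i$, which extends uniquely to $A$ since $B$ is complete.
So $A$ is the colimit of the $A_i$, and hence $UA$ is the colimit of the sets $UA_i$.
In particular, $x = U\iota(x_0)$ for one of the inclusions $\iota : A_i \to A$ and some $x_0 \in UA_i$.
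Then $Uh(x) = U(h\iota)(x_0)$ depends only on $h\iota$.
\end{proof}

\section{Hilbert spaces and linear isometries}
\label{sec:main}

Throughout this section, $U : \Hilbr \to \Set$ preserves directed colimits.

\subsection{Paths of isometries}

\begin{lemma}
\label{lem:path}
For all $f, g : A \rightrightarrows B$ in $\Hilbr$, we have $U(Lf) = U(Lg)$.
\end{lemma}
\begin{proof}
For $t \in [0,1]$, define a linear isometry $h_t : LA \to LB$ by
\[
(h_t\xi)(s) :=
\begin{cases}
g(\xi(s)) & \text{if } s < t, \\
f(\xi(s)) & \text{if } s \ge t.
\end{cases}
\]
Then $h_0 = Lf$ and $h_1 = Lg$.
Let $x \in U(LA)$.
As $[0,1]$ is connected, it is enough to show that $t \mapsto Uh_t(x)$ is locally constant.

Fix $t$.
For $0 < \varepsilon < \frac12$, let
\[
V_\varepsilon := \{\xi \in LA \mid \xi(s) = 0 \text{ for almost all $s$ with } |s-t| < \varepsilon\}.
\]
These closed subspaces increase as $\varepsilon \to 0$, and their union is dense in $LA$ by dominated convergence.
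By Lemma~\ref{lem:dense}, $x$ is supported on some $V_\varepsilon$.
If $|t'-t| < \varepsilon$, then $h_{t'}$ and $h_t$ agree on $V_\varepsilon$, because their definitions differ only for $s$ between $t$ and $t'$.
Hence $Uh_{t'}(x) = Uh_t(x)$.
\end{proof}

\subsection{Essential constancy}

\begin{proposition}
\label{prop:parallel}
For all $f, g : A \rightrightarrows B$ in $\Hilbr$ with $B$ infinite-dimensional, we have $Uf = Ug$.
\end{proposition}
\begin{proof}
By \eqref{eq:nat} and Lemma~\ref{lem:path},
\[
Uc_B \circ Uf = U(Lf) \circ Uc_A = U(Lg) \circ Uc_A = Uc_B \circ Ug,
\]
so it is enough to show that $Uc_B$ is injective.
Suppose $Uc_B(y) = Uc_B(z)$.
By Lemma~\ref{lem:dense}, $y$ and $z$ are each supported on a finite-dimensional subspace of $B$, hence both on the sum $F$ of these two subspaces.
The orthogonal complements of $c_B(F)$ in $LB$ and of $F$ in $B$ both have dimension $\dim B$.
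So the inverse of $c_B : F \to c_B(F)$ extends to a unitary $r : LB \to B$.
Since $rc_B$ agrees with the identity on $F$,
\[
y = Ur(Uc_B(y)) = Ur(Uc_B(z)) = z. \qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:main}
On the full subcategory of infinite-dimensional spaces, $U$ is naturally isomorphic to the constant functor with value $U(\ell^2)$.
\end{theorem}
\begin{proof}
For infinite-dimensional $B$, put $\phi_B := Uj : U(\ell^2) \to UB$, where $j : \ell^2 \to B$ is any linear isometry.
By Proposition~\ref{prop:parallel}, the choice of $j$ does not matter.
It follows that $\phi$ is natural: for $f : B \to C$, we have $Uf \circ \phi_B = U(fj) = \phi_C$.

If $\dim B = \aleph_0$, we may choose $j$ unitary, so $\phi_B$ is a bijection.
A general $B$ is the directed colimit of its closed subspaces $B_0$ of dimension $\aleph_0$.
Both $U$ and the constant functor preserve this colimit, so $\phi_B$ is the colimit of the bijections $\phi_{B_0}$, and is itself a bijection.
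\end{proof}

\section{Other categories}
\label{sec:other}

The results of this section correspond to those of \cite[\S\S4.1--4.2]{CT}.

\subsection{Linear contractions}

Let $\Hilb$ be the category of Hilbert spaces and linear maps of norm $\le 1$, and let $\Hilbm$ be its subcategory of injective maps.

\begin{corollary}
\label{cor:contractions}
Let $\mathsf C$ be $\Hilbm$ or $\Hilb$, and let $U : \mathsf C \to \Set$ be a functor whose restriction to $\Hilbr$ preserves directed colimits.
Then $U$ is essentially constant on the infinite-dimensional spaces, and on all spaces if $\mathsf C = \Hilb$.
\end{corollary}
\begin{proof}
The last line of the proof of Lemma~\ref{lem:dense} applies to every morphism $h$ of $\mathsf C$.
If $f, g$ lie in $\mathsf C$, then so do the maps $h_t$ of Lemma~\ref{lem:path}, since they act pointwise.
So the proofs in Section~\ref{sec:main} go through with $f, g$ in $\mathsf C$.

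In $\Hilb$, the map $c_B$ has the left inverse $c_B^*$, so Proposition~\ref{prop:parallel} holds for every $B$.
Hence $U$ sends the natural maps $0 \to B$ and $B \to 0$ to mutually inverse bijections.
\end{proof}

Compatible contractions also extend from a dense union, so every directed-colimit-preserving functor $\Hilb \to \Set$ satisfies the hypothesis.
Injectivity, however, can be lost in such an extension.

\begin{remark}
\label{rmk:hilbm}
For $\Hilbm$, it is not enough to assume that $U$ preserves the directed colimits that exist in $\Hilbm$, since the usual underlying set functor does so.
Indeed, let $(k_i : A_i \to A)$ be such a colimit, and let $D := \bigcup_i k_i(A_i)$.
The reflection in $\overline D$ agrees with the identity on $D$, hence equals it; so $D$ is dense.
If there were $v \in A \setminus D$, then the orthogonal projection $p : A \to v^\perp$ would be injective on $D$, making $(pk_i)$ a cocone in $\Hilbm$.
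By density the induced morphism would be $p$, which is not injective.
So $D = A$, and as the $k_i$ are injective, they form a colimit in $\Set$.

The statements about $\Hilbm$ in \cite[Theorem~18]{LRV} and \cite[\S4.1]{CT} should therefore be read with the hypothesis of Corollary~\ref{cor:contractions}.
This issue does not affect $\Hilbr$.
\end{remark}

\subsection{Spaces of large dimension}

\begin{corollary}
Let $\kappa$ be an infinite cardinal, and let $U$ be a set-valued functor defined only on the full subcategory of $\Hilbr$ of spaces of dimension $\ge \kappa$.
If $U$ preserves directed colimits, then it is essentially constant.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:dense} still applies to families of subspaces of dimension $\ge \kappa$.
The proof of Lemma~\ref{lem:path} is unchanged, as each $V_\varepsilon$ contains a copy of $A$.
In Proposition~\ref{prop:parallel}, write $B = \bigoplus_{n \in \mathbb N} B_n$ with $\dim B_n = \dim B$, and take $F$ to be a partial sum $B_0 \oplus \dots \oplus B_n$ supporting $y$ and $z$; the two orthogonal complements again have dimension $\dim B$.
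In Theorem~\ref{thm:main}, replace $\aleph_0$ and $\ell^2$ with $\kappa$ and $\ell^2(\kappa)$.
\end{proof}

\end{document}
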